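\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{A short existence proof for the side-stepping model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the global existence of bounded weak solutions to the cross-diffusion system which Burger, Hittmeir, Ranetbauer and Wolfram derived for pedestrians in counterflow. The approximate solutions solve an ordinary differential equation, and the passage to the limit rests on Rellich's theorem and the expansion of a square. Time stepping, Schauder's theorem and lemmas of Aubin--Lions type are not needed. A separate chain rule gives the entropy inequality in differential form. The proof also covers the model with cohesion and a preferred side.
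\end{abstract}

\maketitle

\section{Introduction}

Two streams of pedestrians that meet in a corridor tend to sort themselves into lanes. Burger, Hittmeir, Ranetbauer and Wolfram \cite{BHRW} proposed a lattice model in which side-stepping produces this effect, and derived from it a parabolic system for the two densities. The diffusion is anisotropic, and control of the individual gradients is lost wherever the corridor is fully packed. The main result of \cite{BHRW} states that bounded weak solutions nevertheless exist globally in time and satisfy an entropy inequality.

Such results are usually proved by the boundedness-by-entropy method, cf.\ \cite{BDPS}, \cite{J}. In \cite{BHRW} the system is discretized in time and regularized in space, and each step is solved with the Lax--Milgram lemma and Schauder's theorem. The limit requires a bound on discrete time derivatives, a discrete Aubin lemma and the degenerate Aubin--Lions lemma of Zamponi and J\"ungel \cite{ZJ}. The latter rests in turn on a compactness result from \cite{BDPS}, \cite{J}, an induction over monomials and the Stone--Weierstrass theorem.

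Galerkin methods in the entropy variables offer an alternative, see \cite{BPS} for non-degenerate systems. Closest to our construction is the work of Burger and Schulz \cite{BS} on active Brownian particles. They add a small heat operator acting on the entropy variable, use an eigenfunction basis and mollified data, and derive uniform bounds on time derivatives.

\medskip
\noindent In this paper we take the entropy from \cite{BHRW} and the regularization of the time derivative from \cite{BS}, and we drop the rest of this apparatus. We use arbitrary Galerkin spaces and no artificial diffusion. Once the fluxes converge weakly, the equation itself shows that the densities converge weakly at every time. Pairing them with two bounded sequences in $L^2(0,T;H^1)$ then gives all the strong convergence required. This pairing is an elementary case of a known principle for weak limits of products, cf.\ \cite[Lemma 5.1]{L}, \cite{M}. No result of the papers cited is used in the proofs.

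The entropy inequality is stated in \cite{BHRW} in differential form, but the argument given there yields its integral from time zero. For that version lower semicontinuity suffices (Remark \ref{r:lsc}). The differential form is more delicate, cf.\ the discussion of related systems in \cite{HB}. We obtain it from a chain rule, whose proof is in the spirit of the commutator lemma of \cite{DL} and of density results for weakly differentiable weights, cf.\ \cite{T}.

\medskip
\noindent Section \ref{s:model} recalls the model, and Section \ref{s:basic} collects the two algebraic facts we need. The existence theorem is stated and proved in Section \ref{s:main}.

\section{Mathematical modelling}\label{s:model}

Let $r$ and $b$ be the densities of the individuals walking to the right and to the left. We write
\[
z=(r,b),\qquad \rho=r+b,\qquad s=1-\rho,\qquad \sigma=\sqrt{s},
\]
and $\M=\{r>0,\ b>0,\ r+b<1\}$. Given $h,\gamma_0>0$ and $\gamma\ge0$, the system of \cite[Section 3]{BHRW} is
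\begin{equation}\label{system}
\pa_t r=-\nabla\cdot J_r,\qquad \pa_t b=-\nabla\cdot J_b\qquad\text{in } Q=\Omega\times(0,T),
\end{equation}
where, with $A=\operatorname{diag}(h/2,\,h\gamma_0)$,
\begin{align*}
J_r&=\phantom{-}sr\,e_1-A(s\nabla r-r\nabla s)-h\gamma\big(s\,\pa_y(rb)-rb\,\pa_y s\big)e_2,\\
J_b&=-sb\,e_1-A(s\nabla b-b\nabla s)-h\gamma\big(s\,\pa_y(rb)-rb\,\pa_y s\big)e_2 .
\end{align*}
The boundary conditions enter only through the space $X$ of test functions.
\begin{itemize}
\item[(P)] \emph{Periodic in $x$, no flux in $y$.} Here $\Omega=(-L_x,L_x)\times(-L_y,L_y)$, and $X$ consists of the functions in $H^1(\Omega)$ with equal traces at $x=\pm L_x$.
\item[(N)] \emph{No flux on the whole boundary.} Here $\Omega\subset\mathbb R^2$ is any bounded Lipschitz domain and $X=H^1(\Omega)$.
\end{itemize}
The theorem in \cite{BHRW} names (P), while its weak formulation admits all test functions in $H^1(\Omega)$, which encodes (N). We treat both. In either case $X\cap C^\infty(\overline\Omega)$ is dense in $X$, and $X$ embeds densely and compactly into $L^2(\Omega)$.

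We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $J:\nabla\Phi=J_r\cdot\nabla\Phi_1+J_b\cdot\nabla\Phi_2$. The letter $c$ denotes constants depending only on the parameters of the model.

\section{Basic properties}\label{s:basic}

\subsection{Entropy functional}

With $\ell(a)=a(\log a-1)$ we set
\[
H(z)=\ell(r)+\ell(b)+\tfrac12\ell(s),\qquad
\cH=\int_\Omega H(z),\qquad
\cE=\cH+\frac2h\int_\Omega x\,(b-r).
\]
Thus $\cE$ is the entropy of \cite{BHRW}, and $\cH$ is the same functional without the potentials. The density $H$ is continuous and convex on $\overline\M$.

We first fix the meaning of the gradients in the fluxes. If $f$ is bounded and $\sigma,\sigma f\in X$, we define
\begin{equation}\label{grad}
\sigma\nabla f:=\nabla(\sigma f)-f\nabla\sigma .
\end{equation}
This vanishes a.e.\ on $\{s=0\}$. On $\{\sigma>\delta\}$ the function $f$ agrees with $\sigma f/\max(\sigma,\delta)\in X$. Hence on $\{s>0\}$ the gradient $\nabla f$ obeys the product rule and vanishes a.e.\ where $f=0$.

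We call $z:\Omega\to\overline\M$ \emph{admissible} if $\sigma f\in X$ for every polynomial $f$ in $\sqrt r,\sqrt b$. For such $z$ let
\[
d=s|\nabla\sqrt r|^2+s|\nabla\sqrt b|^2+|\nabla\sigma|^2+|\nabla s|^2,\qquad
\cD_0=C_0\int_\Omega d,\qquad C_0=\tfrac h2\min\big(\tfrac12,\gamma_0\big).
\]
The entropy variables are $(u,v)=DH(z)=(\log(r/\sigma),\log(b/\sigma))$. Their gradients stand for
\[
\nabla u=\frac{\nabla r}{r}-\frac{\nabla s}{2s},\qquad \nabla v=\frac{\nabla b}{b}-\frac{\nabla s}{2s},
\]
where a quotient with vanishing denominator is read as zero.

\begin{lemma}\label{l:point}
There is a constant $C_1$ such that every admissible $z$ satisfies, a.e.\ in $\Omega$,
\begin{gather}
|J_r|\le c\,\sigma\sqrt r\,(1+\sqrt d),\qquad |J_b|\le c\,\sigma\sqrt b\,(1+\sqrt d),\label{flux}\\
J_r\cdot\nabla u+J_b\cdot\nabla v+\tfrac2h|J_r-J_b|+C_0\,d\le C_1.\label{point}
\end{gather}
\end{lemma}

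\begin{proof}
On $\{s=0\}$ the fluxes and $d$ vanish, so let $s>0$. The bounds \eqref{flux} follow from $\nabla r=2\sqrt r\,\nabla\sqrt r$, $\nabla b=2\sqrt b\,\nabla\sqrt b$ and $\nabla s=2\sigma\nabla\sigma$. For $\pa\in\{\pa_x,\pa_y\}$ we have
\[
(s\,\pa r-r\,\pa s)\,\pa u=4s(\pa\sqrt r)^2-\tfrac32\,\pa r\,\pa s+\frac{r}{2s}(\pa s)^2 .
\]
Adding the same identity for $b$ and using $r+b=1-s$ gives
\begin{equation}\label{identity}
(s\,\pa r-r\,\pa s)\,\pa u+(s\,\pa b-b\,\pa s)\,\pa v
=4s(\pa\sqrt r)^2+4s(\pa\sqrt b)^2+(\pa s)^2+2(\pa\sigma)^2 .
\end{equation}
Since both diagonal entries of $A$ are at least $2C_0$, the terms with $A$ contribute at most $-2C_0d$ to \eqref{point}. The terms with $\gamma$ contribute $-h\gamma\,srb\,(\pa_yu+\pa_yv)^2\le0$, because
\[
s\,\pa_y(rb)-rb\,\pa_ys=srb\,(\pa_yu+\pa_yv).
\]
These identities remain valid where $r$ or $b$ vanishes, as the corresponding gradients vanish there too. The drift terms are bounded by $sr|\nabla u|+sb|\nabla v|\le c\sqrt d$. Together with \eqref{flux}, the left-hand side of \eqref{point} is at most $-C_0d+c(1+\sqrt d)$, which is bounded above.
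\end{proof}

From now on $C:=C_1|\Omega|$. This constant depends neither on $T$ nor on the data.

\subsection{Positivity}

The bounds on the densities come from the following inversion, as in \cite{BDPS}, \cite{BHRW}.

\begin{lemma}\label{l:inv}
The map $DH:\M\to\mathbb R^2$ has a smooth inverse $Z$, and $DZ$ is positive definite.
\end{lemma}

\begin{proof}
The equation $DH(z)=(u,v)$ says that $r=\sigma e^u$ and $b=\sigma e^v$, where $\sigma>0$ solves $\sigma^2+(e^u+e^v)\sigma=1$. There is exactly one such root, and it is smooth in $(u,v)$. Finally $DZ$ is the inverse of the positive definite matrix $D^2H=\operatorname{diag}(\frac1r,\frac1b)+\frac1{2s}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
\end{proof}

\section{Main result}\label{s:main}

\begin{definition}\label{d:weak}
A function $z:Q\to\overline\M$ is a weak solution to \eqref{system} if $r,b\in H^1(0,T;X')$, if $\sigma f\in L^2(0,T;X)$ for every polynomial $f$ in $\sqrt r,\sqrt b$, and if
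\begin{equation}\label{weak}
\int_0^T\langle\pa_tz,\Phi\rangle=\iint_Q J:\nabla\Phi\qquad\text{for all }\Phi\in L^2(0,T;X^2).
\end{equation}
\end{definition}

Identity \eqref{weak} is the weak formulation of \cite{BHRW}. The definition also contains the regularity asserted there:
\[
\pa_tr,\ \pa_tb\in L^2(0,T;X'),\qquad \rho,\ \sqrt{1-\rho}\in L^2(0,T;X),\qquad
(1-\rho)\nabla\sqrt r,\ (1-\rho)\nabla\sqrt b\in L^2(Q).
\]
Indeed $d\in L^1(Q)$, and hence $J\in L^2(Q)$ by \eqref{flux}.

\begin{theorem}[Global existence]\label{t:main}
Let $T>0$ and let $z_0:\Omega\to\overline\M$ be measurable. In both cases {\rm(P)} and {\rm(N)} there is a weak solution to \eqref{system} with $z(0)=z_0$. Along it $\cH$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{ineqH}
\frac{\mathrm d\cH}{\mathrm dt}+\cD_0\le C\qquad\text{a.e.\ in }(0,T).
\end{equation}
In case {\rm(N)} the functional $\cE$ is absolutely continuous as well, and
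\begin{equation}\label{ineqE}
\frac{\mathrm d\cE}{\mathrm dt}+\cD_0\le C\qquad\text{a.e.\ in }(0,T).
\end{equation}
In case {\rm(P)} we have, for all $0\le t_1\le t_2\le T$,
\begin{equation}\label{ineqP}
\cE(t_2)+\int_{t_1}^{t_2}\cD_0\le\cE(t_1)+C(t_2-t_1)+\frac{2L_x|\Omega|}{h}.
\end{equation}
\end{theorem}

The theorem in \cite{BHRW} assumes that $z_0$ takes values in $\M$. It has the same constant $C_0$ and a smaller dissipation $\cD_1\le\cD_0$, in which $s^2$ replaces the weight $s$ in $d$.

In case (P) the potentials $\pm x$ are not periodic. For this reason \eqref{ineqE} cannot hold in general in that case, even with $\cD_1$; Remark \ref{r:per} gives a counterexample. Inequalities \eqref{ineqH} and \eqref{ineqP} take its place. The latter contains the bound $\cE(t)+\int_0^t\cD_1\le\cE(0)+CT$ at which the proof in \cite{BHRW} arrives, provided $C$ may depend on $T$.

\subsection{Galerkin discretization and regularization of system \eqref{system}}

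Let $X_1\subset X_2\subset\dots$ be finite-dimensional subspaces of $X\cap C^\infty(\overline\Omega)$ whose union is dense in $X$. The datum $z_0$ is a uniform limit of functions $Z(w)$ with $w$ bounded and measurable, and $Z$ is bounded and continuous. Hence there are $w_n^0\in X_n^2$ with $Z(w_n^0)\to z_0$ in $L^2(\Omega)$. Set $\eps_n=n^{-1}(1+\|w_n^0\|^2)^{-1}$.

We look for $w_n(t)\in X_n^2$ with $w_n(0)=w_n^0$ such that $z_n=Z(w_n)$ and its flux $J^n$ satisfy
\begin{equation}\label{galerkin}
\ddt\int_\Omega(z_n+\eps_nw_n)\cdot\Phi=\int_\Omega J^n:\nabla\Phi\qquad\text{for all }\Phi\in X_n^2 .
\end{equation}
In a basis $(\Phi^i)$ of $X_n^2$ this is an ordinary differential equation with smooth coefficients. Its mass matrix $\int_\Omega\Phi^i\cdot(DZ(w_n)+\eps_nI)\Phi^j$ is positive definite, so a local solution exists. Each $z_n(t)$ is smooth and admissible. We take $\Phi=w_n(t)=DH(z_n(t))$ and apply \eqref{point}:
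\begin{equation}\label{entropy_n}
\ddt\Big(\cH(z_n)+\frac{\eps_n}2\|w_n\|^2\Big)+\int_\Omega\Big(\frac2h|J_r^n-J_b^n|+C_0\,d_n\Big)\le C .
\end{equation}
As $H$ is bounded, $w_n$ cannot blow up. It therefore exists on $[0,T]$, and
\begin{equation}\label{bounds}
\sup_{t\le T}\eps_n\|w_n(t)\|^2+\iint_Qd_n\le K
\end{equation}
with $K$ independent of $n$.

\subsection{The limit $n\to\infty$}\label{s:limit}

By \eqref{flux} and \eqref{bounds}, a subsequence of $J^n$ converges weakly in $L^2(Q)$ to some $\bar J$, and $\eps_nw_n(t)\to0$ in $L^2(\Omega)$ for every $t$. Integrating \eqref{galerkin} in time, we find for every $t\in[0,T]$ and $\Phi\in\bigcup_mX_m^2$ that
\[
\lim_{n\to\infty}\int_\Omega z_n(t)\cdot\Phi=\int_\Omega z_0\cdot\Phi+\int_0^t\!\!\int_\Omega\bar J:\nabla\Phi .
\]
Since $\overline\M$ is compact and convex, $z_n(t)$ converges weakly in $L^2(\Omega)$, for every $t$, to some $z(t)$ with values in $\overline\M$. By density the formula extends to all $\Phi\in X^2$. Thus $r,b\in H^1(0,T;X')$, $z(0)=z_0$, and \eqref{weak} holds with $\bar J$ in place of $J$. It remains to prove the spatial regularity and to identify $\bar J$.

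The embedding $L^2(\Omega)\subset X'$ is compact, so $z_n(t)\to z(t)$ strongly in $(X')^2$ for every $t$. By dominated convergence the same holds in $L^2(0,T;(X')^2)$, and therefore
\begin{equation}\label{pair}
\iint_Q(z_n-z)\,g_n\to0\qquad\text{whenever $(g_n)$ is bounded in }L^2(0,T;X).
\end{equation}
For every polynomial $f$ in $\sqrt r,\sqrt b$, the sequence $\sigma_nf(z_n)$ is bounded in $L^2(0,T;X)$ by \eqref{bounds}. So are the products $s_n=\sigma_n\cdot\sigma_n$ and $s_nr_n=\sigma_n\cdot\sigma_nr_n$. Using these two as $g_n$, we obtain in turn
\begin{align*}
\iint_Q(s_n-s)^2&=\iint_Q(s_n-s)\,s_n-\iint_Q(s_n-s)\,s\ \longrightarrow\ 0,\\
\iint_Qs_n(r_n-r)^2&=\iint_Q(r_n-r)\,s_nr_n-\iint_Q(r_n-r)\,s_nr\ \longrightarrow\ 0 .
\end{align*}
In each line the first integral on the right tends to zero by \eqref{pair}. The second pairs a weakly null sequence with a strongly convergent one. The same argument applies to $b$.

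Along a further subsequence we thus have $s_n\to s$ a.e.\ in $Q$ and $z_n\to z$ a.e.\ on $\{s>0\}$. On $\{s=0\}$ the factor $\sigma_n$ tends to zero, so
\begin{equation}\label{conv}
\sigma_nf(z_n)\to\sigma f(z)\qquad\text{a.e.\ in $Q$, boundedly, and weakly in }L^2(0,T;X).
\end{equation}
This gives the regularity required in Definition \ref{d:weak}. The fluxes are linear combinations of components of
\begin{equation}\label{terms}
sf=\sigma\,(\sigma f),\qquad f\nabla s=2(\sigma f)\nabla\sigma,\qquad s\nabla f=\sigma\nabla(\sigma f)-(\sigma f)\nabla\sigma
\end{equation}
with polynomials $f$. In each product one factor converges a.e.\ and boundedly, and the other weakly in $L^2(Q)$. Hence $\bar J=J$, and $z$ is a weak solution.

\subsection{The entropy inequality}

The potentials are easily accounted for. In case (N) we may test \eqref{weak} with $\frac2h(-x,x)$, which gives
\begin{equation}\label{pot}
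\ddt(\cE-\cH)=\frac2h\int_\Omega(J_b-J_r)\cdot e_1\le\frac2h\int_\Omega|J_r-J_b| .
\end{equation}
In case (P) we use only that $|\cE-\cH|\le L_x|\Omega|/h$.

\begin{remark}\label{r:lsc}\rm
The entropy inequalities integrated from time zero are already at hand. By \eqref{grad} and \eqref{conv}, $\sigma_n\nabla\sqrt{r_n}\rightharpoonup\sigma\nabla\sqrt r$ in $L^2(\{s>0\})$, and likewise for $b$. Moreover $\nabla\sigma_n$ and $\nabla s_n$ converge weakly, and $d=0$ on $\{s=0\}$. Weak lower semicontinuity in the time integral of \eqref{entropy_n} yields
\[
\cH(t)+\int_0^t\!\!\int_\Omega\Big(\frac2h|J_r-J_b|+C_0d\Big)\le\cH(0)+Ct\qquad\text{for all }t\in[0,T],
\]
and the statements on $\cE$ follow from the two facts above. The rest of this subsection is needed only for the differential form.
\end{remark}

\begin{lemma}[Chain rule]\label{l:chain}
Let $\sigma,f:Q\to[0,1]$ satisfy $\sigma,\sigma f\in L^2(0,T;X)$ and $f\in H^1(0,T;X')$. Suppose that $\langle\pa_tf,\phi\rangle=\int_\Omega\sigma F\cdot\nabla\phi$ for all $\phi\in X$ and a.e.\ $t$, where $F\in L^2(Q)^2$. Then for $\beta\in C^2([0,1])$ and all $t_1\le t_2$,
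\[
\Big[\int_\Omega\beta(f)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\beta''(f)\,F\cdot\sigma\nabla f .
\]
\end{lemma}

\begin{proof}
For $\eta>0$ let $R=(1-\eta\Delta)^{-1}:X'\to X$ be defined by
\[
\int_\Omega(Rg\,\phi+\eta\nabla Rg\cdot\nabla\phi)=\langle g,\phi\rangle\qquad\text{for all }\phi\in X .
\]
This operator is symmetric and preserves constant upper and lower bounds. On $L^2(\Omega)$ it is a contraction and tends strongly to the identity as $\eta\to0$.

Fix a time, and let $g$ be bounded with $\sigma g\in X$. The test function $\phi=\sigma^2(Rg-g)\in X$ gives $\int_\Omega\nabla Rg\cdot\nabla\phi\le0$, that is,
\[
\int_\Omega\sigma\nabla Rg\cdot\big(\sigma\nabla Rg-\sigma\nabla g+2(Rg-g)\nabla\sigma\big)\le0 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{comm}
\|\sigma\nabla Rg\|\le\|\sigma\nabla g\|+4\|g\|_{L^\infty}\|\nabla\sigma\| .
\end{equation}

Now put $f_\eta=Rf\in H^1(0,T;X)$ and $g_\eta=\beta'(f_\eta)$. The ordinary chain rule and the symmetry of $R$ give
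\begin{equation}\label{chain_eta}
\Big[\int_\Omega\beta(f_\eta)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle\pa_tf,Rg_\eta\rangle=\int_{t_1}^{t_2}\!\!\int_\Omega F\cdot\sigma\nabla Rg_\eta .
\end{equation}
The functions $f_\eta$, $g_\eta$, $Rg_\eta$ are uniformly bounded and converge in $L^2(Q)$ to $f$, $\beta'(f)$, $\beta'(f)$. Their weighted gradients $\sigma\nabla f_\eta$, $\sigma\nabla g_\eta=\beta''(f_\eta)\,\sigma\nabla f_\eta$ and $\sigma\nabla Rg_\eta$ are bounded in $L^2(Q)$, by two applications of \eqref{comm}. By \eqref{grad} they converge weakly to the weighted gradients of the limits. So $\sigma\nabla Rg_\eta$ has the same weak limit as $\sigma\nabla g_\eta$, namely $\beta''(f)\,\sigma\nabla f$. Since also $f_\eta(t)\to f(t)$ in $L^2(\Omega)$ for every $t$, we can let $\eta\to0$ in \eqref{chain_eta}.
\end{proof}

By \eqref{flux}, Lemma \ref{l:chain} applies to $f=r$, $b$ and $s$. With $\beta=\ell(\cdot+\delta)$, $\delta>0$, it gives
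\[
\Big[\int_\Omega\ell(r+\delta)+\ell(b+\delta)+\tfrac12\ell(s+\delta)\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\frac{J_r\cdot\nabla r}{r+\delta}+\frac{J_b\cdot\nabla b}{b+\delta}-\frac{(J_r+J_b)\cdot\nabla s}{2(s+\delta)} .
\]
Again by \eqref{flux}, each of the three quotients is bounded in modulus by $c(1+d)\in L^1(Q)$. Letting $\delta\to0$, we see that $\cH$ is absolutely continuous with
\[
\frac{\mathrm d\cH}{\mathrm dt}=\int_\Omega J_r\cdot\nabla u+J_b\cdot\nabla v .
\]
Now \eqref{point} gives \eqref{ineqH}, and hence \eqref{ineqP}. Combined with \eqref{pot} it gives \eqref{ineqE}. This proves Theorem \ref{t:main}.\qed

\begin{remark}\label{r:per}\rm
In case (P) the last term of \eqref{ineqP} cannot be dropped. Take $z_0=Z(1+2x/h,\,-2x/h)$, so that $DH(z_0)+\frac2h(-x,x)=(1,0)$. By convexity and conservation of mass, every periodic solution with this datum satisfies $\cE(t)\ge\cE(0)$. Suppose that $\cE(t)+\int_0^t\cD_1\le\cE(0)+C't$ for some $C'$ and all small $t$. Then $\rho(t_k)$ is bounded in $X$ along some sequence $t_k\to0$, and so $\rho_0\in X$. This is impossible, because
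\[
\frac{\rho_0}{\sqrt{1-\rho_0}}=e^{1+2x/h}+e^{-2x/h}
\]
takes different values at $x=L_x$ and $x=-L_x$.
\end{remark}

\subsection{Existence for the general model}

The model of \cite[Section 4.3]{BHRW} includes cohesion of strength $\alpha$ and two side-stepping rates $\gamma_1,\gamma_2$. With $\gamma=(\gamma_1+\gamma_2)/2$ and $\mu=\gamma_1-\gamma_2$, its fluxes are
\begin{align*}
\tilde J_r&=J_r+\alpha\big(\phantom{-}sr^2+\tfrac h2\pa_x(sr^2)\big)e_1-\mu\,srb\,e_2,\\
\tilde J_b&=J_b+\alpha\big(-sb^2+\tfrac h2\pa_x(sb^2)\big)e_1+\mu\,srb\,e_2 .
\end{align*}

\begin{theorem}[Global existence]
For $0\le\alpha\le\frac12$ and $\mu\in\mathbb R$, Theorem \ref{t:main} holds for the fluxes $\tilde J_r,\tilde J_b$, with the same constant $C_0$.
\end{theorem}

\begin{proof}
We used only Lemma \ref{l:point} and the fact that the fluxes are built from the terms \eqref{terms}. This fact and \eqref{flux} clearly persist, so we have to check \eqref{point}. The new drift terms contribute at most $c\sqrt d$. Write $\pa=\pa_x$ and $a=s(\pa\sqrt r)^2+s(\pa\sqrt b)^2$. We have
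\[
\pa(sr^2)\,\pa u=2s(\pa r)^2-\frac{r^2}{2s}(\pa s)^2\le 2s(\pa r)^2,
\]
and $s(\pa r-\pa b)^2\le4a$ by the Cauchy--Schwarz inequality. The new diffusion terms therefore contribute at most
\[
\alpha hs\big((\pa r)^2+(\pa b)^2\big)=\frac{\alpha h}2\,s\big((\pa s)^2+(\pa r-\pa b)^2\big)\le\frac h4\big((\pa s)^2+4a\big).
\]
Subtracting this from $h/2$ times \eqref{identity} leaves
\[
\frac h4\big(4a+(\pa s)^2+4(\pa\sigma)^2\big)\ge\frac32C_0\big(a+(\pa s)^2+(\pa\sigma)^2\big),
\]
where we used $C_0\le h/4$ and $(\pa s)^2\le4(\pa\sigma)^2$. So the left-hand side of \eqref{point} is at most $-\frac12C_0d+c(1+\sqrt d)$, which is again bounded above.
\end{proof}

\end{document}
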